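\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\Ho}{\mathsf{H}_0}
\newcommand{\hyp}{\mathsf{hyp}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\Prv}{\mathsf{Pr}}
\newcommand{\True}{\mathsf{True}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cl}{\operatorname{cl}}

\title{Ordinal analysis via an incompleteness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

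\begin{document}

\begin{abstract}
We show that the proof-theoretic ordinal of a theory is an algebraic invariant. Let $T$ be a sound, recursively enumerable extension of $\ATR$. Order the $\Pi^1_1$ sentences by $T$-provable implication, and mark the one that expresses the $\Pi^1_1$-soundness of $T$. The isomorphism type of this marked partial order determines the proof-theoretic ordinal of $T$. The same holds for extensions of $\ACA$ if one further, fixed sentence is marked. The proof rests on a converse to Walsh's incompleteness theorem: $\Sigma^1_1$ truth is essentially the only oracle over which $\Pi^1_1$-soundness is the weakest unprovable sentence. We also show that ordinal analysis is the only linear ranking of true $\Pi^1_1$ sentences that respects conjunction, disjunction and the second incompleteness theorem.
\end{abstract}

\maketitle

\section{Introduction}

Two classical facts lie behind this paper, and they pull in opposite directions. The first is that ordinal analysis sorts theories into a long well-ordered hierarchy, by assigning to each theory $T$ the supremum $|T|$ of the order types of its provable primitive recursive well-orders. The second is that, algebraically, theories all look alike \cite{pourel}:

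\begin{theorem}[Pour-El--Kripke]
The Lindenbaum algebras of any two consistent, recursively enumerable (r.e.) extensions of Robinson arithmetic are recursively isomorphic.
\end{theorem}

So provable implication alone does not determine the ordinal. Beklemishev \cite{beklemishev} proposed to add structure to the Lindenbaum algebra until it does, and he obtained $\varepsilon_0$, together with a notation system, from an algebra of reflection operators. This program has since been carried to stronger theories, recently to bar induction \cite{lazar}, each time with operators designed for the theory at hand. We show that, as far as the ordinal itself is concerned, one very small signature works for all sound theories at once.

Write $\RFN(T)$ for the $\Pi^1_1$ sentence which says that all $\Pi^1_1$ theorems of $T$ are true. Walsh \cite{walsh-inc} proved an analogue of the second incompleteness theorem by showing that $\RFN(T)$ implies the well-foundedness of a presentation of $|T|$. His argument goes from the ordinal to the unprovable sentence. Ours goes from the unprovable sentence to the ordinal.

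Let $L_T$ be the set of $\Pi^1_1$ sentences modulo $T$-provable equivalence, with $\varphi\leq\psi$ when $T\vdash\varphi\to\psi$. Let $\hyp$ be the true $\Sigma^1_1$ sentence ``there is a countable coded $\omega$-model of $\Sigma^1_1\text{-}\mathsf{AC}_0$,'' and let $\Ho:=\ACA+\hyp$. This base theory is contained in $\ATR$ and has ordinal $\varepsilon_0$. Our main result is the following:

\begin{theorem}\label{main}
Let $T$ and $U$ be r.e.\ extensions of $\Ho$, with $T$ sound. If some order isomorphism from $L_T$ onto $L_U$ sends $\RFN(T)$ to $\RFN(U)$, then $U$ is $\Pi^1_1$-sound and $|T|=|U|$.
\end{theorem}

The isomorphism is arbitrary: it need not be effective, and it is not assumed to preserve truth. The proof gives an explicit definition of $|T|$ from the abstract marked order (Theorem \ref{formula}). It applies to theories of any strength. For instance, the marked orders of $\ATR$, $\Pi^1_1\text{-}\mathsf{CA}_0$, $\mathsf{Z}_2$ and $\mathsf{ZFC}$ are pairwise non-isomorphic. All extensions of $\ACA$ are covered if $\neg\hyp$ is marked as well (Corollary \ref{aca}).

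Here is the idea. Ordinal analysis depends on the standard model, and an abstract partial order gives no obvious access to it. So we must first recover a part of the truth. Call a set $\Sigma$ of $\Sigma^1_1$ sentences, true or false, a \emph{sharp oracle} for $T$ if:
\begin{enumerate}
\item[(S1)] $T+\Sigma+\RFN(T)$ is consistent;
\item[(S2)] for each $\Pi^1_1$ sentence $\varphi$, either $T+\Sigma\vdash\varphi$ or $T+\Sigma+\varphi\vdash\RFN(T)$.
\end{enumerate}
Thus $\RFN(T)$ is the weakest $\Pi^1_1$ sentence that $T+\Sigma$ does not prove. Sharpness can be expressed in the marked order. By the work of Walsh \cite{walsh-char}, the set $\TT$ of true $\Sigma^1_1$ sentences is sharp for every sound $T$. We prove a converse:

\begin{theorem}\label{sharp}
Let $T$ be a $\Pi^1_1$-sound r.e.\ extension of $\Ho$. If $\Sigma$ is a sharp oracle for $T$, then $T+\Sigma$ and $T+\TT$ prove the same $\Pi^1_1$ sentences.
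\end{theorem}

The point is that sharpness forces closure under a form of the $\omega$-rule. Theorem \ref{sharp} singles out a subset of $L_T$ whose complexity reflects $|T|$. A coding argument then turns that complexity into an invariant of the isomorphism type.

If we keep the whole operator $\varphi\mapsto\RFN(T+\varphi)$, rather than one of its values, we recover much more:

\begin{theorem}\label{operator}
Let $T$ and $U$ be sound r.e.\ extensions of $\Ho$. Let $f\colon L_T\to L_U$ be an order isomorphism with $f(\RFN(T+\varphi))=\RFN(U+f(\varphi))$ for all $\varphi$. Then $\varphi$ is true if and only if $f(\varphi)$ is true, and in that case $|T+\varphi|=|U+f(\varphi)|$.
\end{theorem}

Our last result concerns the observation that natural theories are pre-well-ordered by strength. One may ask in how many ways all theories can be ranked linearly. A \emph{ranking} over $T$ is a total preorder $\sqsubseteq$ of the true $\Pi^1_1$ sentences such that:
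\begin{enumerate}
\item[(R1)] if $T+\psi\vdash\varphi$, then $\varphi\sqsubseteq\psi$;
\item[(R2)] if $\varphi\sqsubseteq\chi$ and $\psi\sqsubseteq\chi$, then $\varphi\wedge\psi\sqsubseteq\chi$;
\item[(R3)] if $\chi\sqsubseteq\varphi$ and $\chi\sqsubseteq\psi$, then $\chi\sqsubseteq\varphi\vee\psi$.
\end{enumerate}
It is \emph{G\"odelian} if $\RFN(T+\varphi)$ is always ranked strictly above $\varphi$. Neither well-foundedness nor definability is assumed.

\begin{theorem}\label{unique}
Let $T$ be a sound r.e.\ extension of $\Ho$. There is exactly one G\"odelian ranking over $T$, namely the one given by $|T+\varphi|\leq|T+\psi|$. Every ranking with no greatest element is a coarsening of this one, and hence is well-founded.
\end{theorem}

The closest earlier results are Walsh's characterizations of ordinal analysis \cite{walsh-char}. They describe it as the finest partition that ignores true $\Sigma^1_1$ sentences and respects $\Pi^1_1$-conservativity, and as $\Pi^1_1$-conservativity in the presence of $\TT$. The later work of Aguilera and Pakhomov and of Ichikawa on linearity (see \cite{ichikawa}) also fixes a truth oracle in advance. In Theorems \ref{sharp} and \ref{unique} the oracle is a conclusion. Pakhomov and Walsh \cite{pakhomov-walsh} relate $|T|$ to the rank of $T$ among weaker theories, whereas in $L_T$ everything that $T$ proves is collapsed to a point. Shavrukov \cite{shavrukov-note} showed, by comparing growth rates, that the provability algebras of $\mathsf{PA}$ and $\mathsf{ZF}$ are not isomorphic. That theorem, and Feiner's use of coding to distinguish cones of Turing degrees \cite{feiner}, are the models for the last step of our proof.

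We should say what is not claimed. We recover the ordinal, not a notation system. The results are about $\Pi^1_1$ sentences rather than consistency strength. And our proofs, unlike those of \cite{walsh-inc}, use self-reference.

The paper is organized as follows. In \S\ref{prelims} we fix notation and collect known results. In \S\ref{main-section} we prove the four theorems above, assuming two coding lemmas. Those lemmas are proved in \S\ref{coding}. In \S\ref{open} we list some open problems.

\section{Preliminaries}\label{prelims}

A \emph{theory} is an r.e.\ extension of $\ACA$ in the language of second-order arithmetic, given by a $\Sigma^0_1$ definition of its axioms. Set theories are identified with their consequences in this language. A theory is \emph{sound} if its theorems hold in $(\mathbb N,\mathcal P(\mathbb N))$. We write $\Prf_T(p,\varphi)$ for the usual primitive recursive proof predicate, where a proof carries witnesses for its axioms, and $\Prv_T$ for provability.

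Formulas have no set parameters unless these are displayed. Provably in $\ACA$, the $\Pi^1_1$ formulas are closed under $\wedge$, $\vee$ and universal number quantifiers, and we convert formulas accordingly without comment. So $L_T$ is a bounded distributive lattice. We write $\True$ for the usual $\Pi^1_1$ truth predicate. The theory $\ACA$ proves its uniform Tarski biconditionals, and proves that they are provable.

By the Kleene normal form theorem \cite[\S V.1]{simpson}, there is a primitive recursive assignment of primitive recursive linear orders $\prec_\varphi$ to $\Pi^1_1$ sentences such that $\ACA$ proves $\forall\varphi\,(\True(\varphi)\leftrightarrow\WO(\prec_\varphi))$. Here $\WO(A)$ says that $A$ is a well-order.

\begin{definition}
For a $\Pi^1_1$ sentence $\varphi$, let $\|\varphi\|$ be the order type of $\prec_\varphi$ if $\varphi$ is true, and $\infty$ otherwise. Let $W_\alpha:=\{\varphi\mid\|\varphi\|<\alpha\}$.
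\end{definition}

\begin{definition}
$\RFN(T,x)$ is the formula $\forall p\leq x\,\forall\varphi\in\Pi^1_1\,(\Prf_T(p,\varphi)\to\True(\varphi))$, and $\RFN(T)$ is $\forall x\,\RFN(T,x)$.
\end{definition}

\subsection{Known results on reflection}

The first lemma is standard. Its second part goes back to Kreisel and L\'evy \cite{kreisel-levy}.

\begin{lemma}\label{basic}
Let $T$ be a theory.
\begin{enumerate}
\item $\ACA$ proves that $T\vdash\RFN(T,\bar n)$ for every $n$.
\item If $\sigma$ is $\Sigma^1_1$ and $T+\sigma\vdash\RFN(T)$, then $T+\sigma$ is inconsistent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Reason in $\ACA$ and consider each $p\leq n$. If $p$ is not a proof of a $\Pi^1_1$ sentence, then $T$ verifies this. If $p$ proves $\varphi$, then $T$ proves $\True(\varphi)$. Combine these finitely many proofs.

(2) $T+\sigma$ proves $\Prv_T(\neg\sigma)\to\neg\sigma$, and hence its own consistency. Apply G\"odel's second incompleteness theorem.
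\end{proof}

For the next theorem see \cite[\S2]{rathjen}.

\begin{theorem}[Spector, Kreisel]\label{kreisel}
If $T$ is a $\Pi^1_1$-sound theory, then $|T|<\omega_1^{\mathsf{CK}}$, and $|T+\sigma|=|T|$ for every $\sigma\in\TT$.
\end{theorem}

The following lemma is essentially in \cite{walsh-inc, walsh-char}. We include the short proof.

\begin{lemma}[Walsh]\label{walsh}
Let $T$ be a $\Pi^1_1$-sound theory, and let $\varphi,\psi$ be $\Pi^1_1$.
\begin{enumerate}
\item If $A$ is a primitive recursive well-order of type at least $|T|$, then $\ACA+\TT+\WO(A)\vdash\RFN(T)$.
\item If $\|\varphi\|\geq|T|$, then $T+\TT+\varphi\vdash\RFN(T)$.
\item $T+\TT\nvdash\RFN(T)$.
\item $T+\TT\vdash\varphi$ if and only if $\|\varphi\|<|T|$.
\item If $T+\TT\vdash\varphi\vee\psi$, then $\|\varphi\|<|T|$ or $\|\psi\|<|T|$.
\end{enumerate}
In particular, if $T$ is sound, then $\TT$ is a sharp oracle for $T$.
\end{lemma}

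\begin{proof}
(1) There is a single set that codes an embedding of $\prec_\chi$ into $A$ for every $\Pi^1_1$ theorem $\chi$ of $T$. This is a true $\Sigma^1_1$ statement, and together with $\WO(A)$ it implies $\RFN(T)$.

(2) If $\varphi$ is false, then $\neg\varphi\in\TT$. Otherwise apply (1) to $\prec_\varphi$.

(3) $T+\TT$ is consistent by $\Pi^1_1$-soundness, so Lemma \ref{basic}(2) applies.

(4) and (5). If $\|\varphi\|<|T|$, then $\prec_\varphi$ embeds into a $T$-provable well-order, and $\TT$ says so. The rest follows from (2) and (3).
\end{proof}

\subsection{The base theory}

Fix a finite axiomatization of $\Sigma^1_1\text{-}\mathsf{AC}_0$, and let $\Mod(M)$ be the arithmetic formula saying that $M$ codes an $\omega$-model of it. So $\hyp$ is $\exists M\,\Mod(M)$. That $\ATR\vdash\hyp$ is shown in \cite[\S VIII.4]{simpson}.

\begin{definition}
Let $U$ extend $\Ho$. A formula is $\Delta^1_1$ \emph{over $U$} if it is $U$-provably equivalent both to a $\Sigma^1_1$ formula and to a $\Pi^1_1$ formula. A formula $\delta(\vec x)$ is \emph{hyperarithmetic over $U$} if, for some arithmetic formula $\zeta$,
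$$U\vdash\forall M\,\big(\Mod(M)\to\forall\vec x\,(\delta(\vec x)\leftrightarrow\zeta(\vec x,M))\big).$$
\end{definition}

The hyperarithmetic formulas include the arithmetic ones, and they are closed under connectives and number quantifiers. They are $\Delta^1_1$ over $U$, because $U\vdash\hyp$ lets us quantify $M$ either existentially or universally.

An \emph{arithmetic recursion} along a primitive recursive linear order $A$ is given by an arithmetic formula $\zeta(n,a,X)$. A \emph{solution} is a sequence of sets $(Y_a)_{a\in A}$ such that
$$Y_a=\{n\mid\zeta(n,a,Y_{<a})\},\qquad\text{where } Y_{<a}=\{\langle b,m\rangle\mid b<_Aa,\ m\in Y_b\}.$$

\begin{lemma}\label{recursion}
For each such recursion, $\ACA$ proves: if $\WO(A)$ and $\Mod(M)$, then there is a unique solution, and it belongs to $M$. Hence, if $U$ extends $\Ho+\WO(A)$, the formula ``$n\in Y_a$'' is hyperarithmetic over $U$.
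\end{lemma}

\begin{proof}
Partial solutions are unique by arithmetic transfinite induction. The statement that $M$ contains a solution up to and including $a$ is arithmetic in $M$, so we may prove it by induction along $A$. If it holds for all $b<_Aa$, then $\Sigma^1_1$ choice in $M$ yields $Y_{<a}$, and arithmetic comprehension in $M$ yields $Y_a$. One more use of choice yields the whole solution.
\end{proof}

\begin{lemma}[Reduction]\label{reduction}
For $\Pi^1_1$ sentences $\varphi,\nu$ there are $\Pi^1_1$ sentences $\varphi',\nu'$ such that $\Ho$ proves $\varphi'\to\varphi$, $\ \nu'\to\nu$, $\ \varphi\vee\nu\to\varphi'\vee\nu'$ and $\neg(\varphi'\wedge\nu')$.
\end{lemma}

\begin{proof}
Let $A$ be $\prec_\varphi$ and let $B$ be $\prec_\nu$. Let $\varphi'$ say that $\WO(A)$ and that $B$ embeds into no proper initial segment of $A$. Let $\nu'$ say that $\WO(B)$ and that $A$ does not embed into $B$.

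Reason in $\Ho$. If both orders are well-orders, then one of the two kinds of embedding exists, by an arithmetic recursion along $A$. They cannot both exist, so exactly one of $\varphi',\nu'$ holds. If just one order is a well-order, then the other does not embed into it, and again exactly one of $\varphi',\nu'$ holds.
\end{proof}

\section{The Main Theorems}\label{main-section}

In \S\S\ref{key-section}--\ref{sharp-section}, $U$ is a theory extending $\Ho$ and $\Sigma$ is a sharp oracle for $U$. Unless stated, no soundness is assumed of either. The letter $\sigma$ denotes a finite conjunction of members of $\Sigma$.

\subsection{The key lemma}\label{key-section}

\begin{lemma}\label{key}
\leavevmode
\begin{enumerate}
\item $U+\Sigma$ decides every sentence that is $\Delta^1_1$ over $U$.
\item Let $\delta(x)$ be hyperarithmetic over $U$. If $U+\Sigma\vdash\delta(\bar n)$ for every $n$, then $U+\Sigma\vdash\forall x\,\delta(x)$.
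\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta$ be $\Delta^1_1$ over $U$ and not provable in $U+\Sigma$. By (S2), $U+\sigma+\delta\vdash\RFN(U)$ for some $\sigma$. Since $\sigma\wedge\delta$ is $\Sigma^1_1$ over $U$, Lemma \ref{basic}(2) gives $U+\sigma\vdash\neg\delta$.

(2) We may take $\delta$ to be $\Pi^1_1$. Suppose that the conclusion fails. By (1), $U+\Sigma\vdash\exists x\,\neg\delta(x)$. Let $\kappa(x)$ be a $\Sigma^1_1$ formula that is $U$-provably equivalent to $\forall y<x\,\delta(y)$. Then $U+\Sigma\vdash\kappa(\bar n)$ for every $n$. Consider the $\Pi^1_1$ sentence
$$\varphi:=\forall x\,\big(\kappa(x)\to\RFN(U,x)\big).$$
It asserts reflection up to the first counterexample to $\delta$. We show that $\varphi$ violates (S2). The first claim is a variant of Pudl\'ak's argument against reflection on a cut \cite{pudlak}.

\begin{claim}
$U+\Sigma\nvdash\varphi$.
\end{claim}

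Suppose that $U+\sigma\vdash\varphi$. By the diagonal lemma, choose a $\Pi^1_1$ sentence $\theta$ with
$$U\vdash\theta\leftrightarrow\neg\exists x\,\big(\sigma\wedge\kappa(x)\wedge\Prf_U(x,\theta)\big).$$
Reason in $U$. If $\theta$ fails, then $\sigma$ holds and some $x$ with $\kappa(x)$ is a proof of $\theta$. From $\sigma$ we get $\varphi$, hence $\RFN(U,x)$, hence $\theta$.

So $U\vdash\theta$, say by the proof $p$. Then $U$ proves both $\theta$ and $\Prf_U(\bar p,\theta)$, so it refutes $\sigma\wedge\kappa(\bar p)$. But $U+\Sigma$ proves this conjunction and is consistent by (S1).

\begin{claim}
$U+\Sigma+\varphi\nvdash\RFN(U)$.
\end{claim}

Suppose otherwise. Choose $\sigma$ so that $S:=U+\sigma+\varphi$ proves both $\RFN(U)$ and $\exists x\,\neg\delta(x)$. Since $\neg\delta(x)$ and $\kappa(y)$ imply $y\leq x$, we have
\begin{equation}\label{bounded}
U\vdash\forall x\,\big(\neg\delta(x)\wedge\RFN(U,x)\to\varphi\big).
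\end{equation}
Reason in $S$, and fix $c$ with $\neg\delta(c)$. By Lemma \ref{basic}(1) and (\ref{bounded}), $U+\neg\delta(\bar c)\vdash\varphi$. So if $S$ were inconsistent, $U$ would prove the $\Pi^1_1$ sentence $\neg\sigma\vee\delta(\bar c)$. By $\RFN(U)$ that sentence would be true, but it is false. Hence $S$ is consistent.

We have shown that $S$ proves its own consistency, so $S$ is inconsistent. But $\RFN(U)$ implies $\varphi$, so this contradicts (S1).

The two claims together contradict (S2).
\end{proof}

\subsection{Sharp oracles are correct}\label{sharp-section}

We write $Z^{(\xi)}$ for the $\xi$-th Turing jump of $Z$. Only $\xi\leq\omega+2$ will occur.

\begin{lemma}\label{correct}
$U+\Sigma$ proves every true arithmetic sentence. Moreover, suppose that $A$ is a primitive recursive well-order of type $\alpha$ and that $U\vdash\WO(A)$. Then:
\begin{enumerate}
\item $U+\Sigma$ proves every $\varphi\in W_\alpha$;
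\item there is a formula $\delta(x)$, $\Delta^1_1$ over $U$, with $\{n\mid U+\Sigma\vdash\delta(\bar n)\}=W_\alpha^{(\omega+2)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a hyperarithmetic formula \emph{correct} if its numerical instances are provable in $U+\Sigma$ exactly when they are true. Quantifier-free arithmetic formulas are correct, since $U+\Sigma$ is consistent. By Lemma \ref{key}, the correct formulas are closed under connectives and number quantifiers. So all arithmetic formulas are correct.

\begin{claim}
For any arithmetic recursion along $A$, the formula ``$n\in Y_a$'' is correct.
\end{claim}

We argue by induction on $a$. This induction takes place outside $U$, and it is legitimate because $A$ really is a well-order. By the induction hypothesis, ``$b<_A\bar a\wedge m\in Y_b$'' is a correct formula in $b$ and $m$. So $\zeta(n,\bar a,Y_{<\bar a})$ is correct, by the closure properties. Its equivalence with ``$n\in Y_{\bar a}$'' is both true and provable in $U$, by Lemma \ref{recursion}. This proves the claim.

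(1) Use the recursion
$$Y_a=\{\langle\varphi,z\rangle\mid z\in\mathsf{field}(\prec_\varphi)\wedge\forall z'\prec_\varphi z\ \exists b<_Aa\ \langle\varphi,z'\rangle\in Y_b\}.$$
By induction, $\langle\varphi,z\rangle\in Y_a$ just when the predecessors of $z$ are well-ordered in type at most the rank of $a$. Hence $W_\alpha$ is defined by the correct formula
$$\exists a\in A\ \forall z\in\mathsf{field}(\prec_\varphi)\ \exists b<_Aa\ \langle\varphi,z\rangle\in Y_b.$$
In $U$ this formula implies $\WO(\prec_\varphi)$, because sending $z$ to the least suitable $b$ embeds $\prec_\varphi$ into $A$. So $U+\Sigma\vdash\varphi$ whenever $\varphi\in W_\alpha$.

(2) $U$ also proves $\WO(A+\omega\cdot2)$. Continue the recursion along this order, putting $W_\alpha$ at the first new stage and iterating the jump after that. Some stage is $W_\alpha^{(\omega+2)}$. Apply the claim to the longer order.
\end{proof}

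We can now prove Theorem \ref{sharp}, in the following form.

\begin{theorem}\label{sharp-new}
If $U$ is $\Pi^1_1$-sound, then the $\Pi^1_1$ theorems of $U+\Sigma$ are exactly the members of $W_{|U|}$, that is, the $\Pi^1_1$ theorems of $U+\TT$.
\end{theorem}

\begin{proof}
If $\|\varphi\|<|U|$, then $U+\Sigma\vdash\varphi$ by Lemma \ref{correct}(1). Conversely, suppose that $U+\sigma\vdash\varphi$. Then $U\vdash\neg\sigma\vee\varphi$, so by Lemma \ref{walsh}(5) one of the two disjuncts is in $W_{|U|}$. It cannot be $\neg\sigma$, since $U+\Sigma$ would then be inconsistent by the first part. So it is $\varphi$. The last clause is Lemma \ref{walsh}(4).
\end{proof}

\subsection{An invariance theorem}

Let $U$ be a theory extending $\Ho$. We define several objects using only the order $L_U$ and its element $\gamma:=\RFN(U)$.

Let $B_U$ be the Boolean algebra of complemented elements of $L_U$. These are the classes of the sentences that are $\Delta^1_1$ over $U$. Let $X_U$ be its Stone space of ultrafilters, with clopen sets $[\delta]=\{u\mid\delta\in u\}$. Each $\theta\in L_U$ determines an open set
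$$O(\theta):=\bigcup\{[\delta]\mid\delta\in B_U,\ \delta\leq\theta\}.$$

A set $\Sigma$ of $\Sigma^1_1$ sentences determines the ideal $N=\{\nu\in L_U\mid U+\Sigma\vdash\neg\nu\}$, and every ideal of $L_U$ arises in this way. We have $U+\Sigma+\varphi\vdash\psi$ just when $\varphi\leq\psi\vee\nu$ for some $\nu\in N$. So $\Sigma$ is sharp if and only if
\begin{equation}\label{ideal}
\gamma\notin N\quad\text{and}\quad\forall\varphi\in L_U\ \exists\nu\in N\ \big(\varphi\vee\nu=\top\ \text{ or }\ \varphi\leq\gamma\vee\nu\big).
\end{equation}
In that case $\{\delta\in B_U\mid\neg\delta\in N\}=\{\delta\in B_U\mid U+\Sigma\vdash\delta\}$ is an ultrafilter, by Lemma \ref{key}(1). We call such an ultrafilter a \emph{sharp point}.

A \emph{closure term} is built from variables by union, intersection, complement and topological closure $\cl$.

\begin{definition}
Let $u\in X_U$. A set $Z\subseteq\mathbb N$ is a \emph{trace at $u$} if there are finitely many $\theta_1,\dots,\theta_k\in L_U$ and a recursive sequence $(t_n)_{n<\omega}$ of closure terms such that
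$$Z=\{n\mid u\in t_n(O(\theta_1),\dots,O(\theta_k))\}.$$
A \emph{trace of $U$} is a trace at some sharp point.
\end{definition}

By (\ref{ideal}), the existence of a sharp oracle depends only on the isomorphism type of $(L_U,\gamma)$, and so does the collection of traces of $U$. The next two lemmas say which sets are traces. They are proved in \S\ref{coding}. In the second, $u$ is regarded as a set of $\Pi^1_1$ sentences.

\begin{lemma}[Coding]\label{code}
Suppose that $u\in X_U$ contains every true $\Pi^0_1$ sentence and that $\delta(x)$ is $\Delta^1_1$ over $U$. Then $\{n\mid\delta(\bar n)\in u\}$ is a trace at $u$.
\end{lemma}

\begin{lemma}[Decoding]\label{decode}
Every trace at $u$ is recursive in $(u\oplus\emptyset^{(\omega)})'$.
\end{lemma}

They yield a definition of the proof-theoretic ordinal from the marked order.

\begin{theorem}\label{formula}
Let $U$ be a theory extending $\Ho$ that has a sharp oracle. Then $U$ is $\Pi^1_1$-sound if and only if there is a recursive ordinal $\alpha$ such that every trace of $U$ is recursive in $W_\alpha^{(\omega+1)}$. In that case the least such $\alpha$ is $|U|$.
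\end{theorem}

\begin{proof}
Suppose that $U$ is $\Pi^1_1$-sound. By Theorem \ref{sharp-new}, a sharp point consists of the complemented members of $W_{|U|}$. Being complemented is an r.e.\ property. So by Lemma \ref{decode} every trace of $U$ is recursive in $W_{|U|}^{(\omega+1)}$. The ordinal $|U|$ is recursive by Theorem \ref{kreisel}.

Conversely, let $\alpha$ be recursive, and suppose that every trace of $U$ is recursive in $W_\alpha^{(\omega+1)}$.

\begin{claim}
If $A$ is a primitive recursive well-order and $U\vdash\WO(A)$, then $A$ has type less than $\alpha$.
\end{claim}

Otherwise we may pass to an initial segment and assume that $A$ has type exactly $\alpha$. By Lemmas \ref{correct} and \ref{code}, $W_\alpha^{(\omega+2)}$ is then a trace of $U$. But it is not recursive in $W_\alpha^{(\omega+1)}$.

\begin{claim}
$U$ is $\Pi^1_1$-sound.
\end{claim}

By the previous claim, every true $\Pi^1_1$ theorem of $U$ is in $W_\alpha$. Suppose that $U$ proves a false $\Pi^1_1$ sentence $\psi$. Then a $\Pi^1_1$ sentence $\varphi$ is true if and only if $\psi\vee\varphi\in W_\alpha$. Since $\alpha$ is recursive, $W_\alpha$ is $\Sigma^1_1$. So $\Pi^1_1$ truth would be $\Sigma^1_1$, which it is not.

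The two claims give $|U|\leq\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $T$ is sound, $\TT$ is a sharp oracle for $T$ by Lemma \ref{walsh}. The isomorphism shows that $U$ has a sharp oracle too, and that $T$ and $U$ have the same traces. Apply Theorem \ref{formula} to both theories.
\end{proof}

In particular, if $T$ is sound and $U\vdash\RFN(T)$, then the two marked orders are not isomorphic. For otherwise $\|\RFN(T)\|<|U|=|T|$, contrary to Lemma \ref{walsh}(3) and (4). This justifies the examples in the introduction.

\begin{corollary}\label{aca}
Let $T$ and $U$ be r.e.\ extensions of $\ACA$, with $T$ sound. If some order isomorphism from $L_T$ onto $L_U$ sends $\RFN(T)$ to $\RFN(U)$ and $\neg\hyp$ to $\neg\hyp$, then $U$ is $\Pi^1_1$-sound and $|T|=|U|$.
\end{corollary}

\begin{proof}
We have $T+\hyp\vdash\varphi\to\psi$ just when $\varphi\leq\psi\vee\neg\hyp$ in $L_T$, and likewise for $U$. So the isomorphism induces one from $L_{T+\hyp}$ onto $L_{U+\hyp}$. Since $\hyp$ is $\Sigma^1_1$, the theory $\Ho$ proves $\RFN(T)\leftrightarrow\RFN(T+\hyp)$, and likewise for $U$. By Theorem \ref{main}, $U+\hyp$ is $\Pi^1_1$-sound and $|T+\hyp|=|U+\hyp|$. Now apply Theorem \ref{kreisel}.
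\end{proof}

\begin{proof}[Proof of Theorem \ref{operator}]
The map $\psi\mapsto\psi\wedge\varphi$ identifies $L_{T+\varphi}$ with the part of $L_T$ below $\varphi$. Since $\RFN(T+\varphi)\leq\varphi$, the marked element of $L_{T+\varphi}$ goes to $\RFN(T+\varphi)$. So $f$ restricts to an isomorphism between the marked orders of $T+\varphi$ and $U+f(\varphi)$.

If $\varphi$ is true, then $T+\varphi$ is sound. By Theorem \ref{main}, $U+f(\varphi)$ is $\Pi^1_1$-sound and has the same ordinal. In particular $f(\varphi)$ is true. For the converse, use $f^{-1}$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{unique}]
For true $\varphi$ and $\psi$,
\begin{equation}\label{order}
|T+\varphi|\leq|T+\psi|\quad\Longleftrightarrow\quad T+\TT+\psi\vdash\varphi.
\end{equation}
From left to right, this holds by Lemma \ref{walsh}(4), since $\|\varphi\|<|T+\varphi|$. From right to left, it holds by Theorem \ref{kreisel}. It follows from (\ref{order}) that the comparison of ordinals is a ranking. It is G\"odelian by Lemma \ref{walsh}(3).

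Now let $\sqsubseteq$ be any ranking with no greatest element.

\begin{claim}
If $|T+\varphi|\leq|T+\psi|$, then $\varphi\sqsubseteq\psi$.
\end{claim}

By (\ref{order}), $T+\psi\vdash\varphi\vee\nu$ for some false $\Pi^1_1$ sentence $\nu$. Take $\varphi'$ and $\nu'$ from Lemma \ref{reduction}. Then $T+\psi\vdash\varphi'\vee\nu'$ and $\nu'$ is false, so $\varphi'$ is true. By (R1), $\varphi\sqsubseteq\varphi'$. So it suffices to show that $\varphi'\sqsubseteq\psi$.

Suppose not, and let $\chi$ be any true $\Pi^1_1$ sentence. By (R1), $\varphi'\vee(\nu'\vee\chi)\sqsubseteq\psi$. By totality and (R3), one of the true sentences $\varphi'$ and $\nu'\vee\chi$ is ranked no higher than their disjunction. Hence $\nu'\vee\chi\sqsubseteq\psi\sqsubseteq\varphi'$. Since $T$ refutes $\varphi'\wedge\nu'$, (R1) and (R2) give
$$\chi\ \sqsubseteq\ \varphi'\wedge(\nu'\vee\chi)\ \sqsubseteq\ \varphi'.$$
So $\varphi'$ is a greatest element, a contradiction. This proves the claim.

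Thus $\sqsubseteq$ is a coarsening of the comparison of ordinals, and it is well-founded.

Finally, let $\sqsubseteq$ be G\"odelian. Then it has no greatest element, so the claim applies. Suppose that $|T+\varphi|<|T+\psi|$. By Lemma \ref{walsh}(1), $T+\TT+\psi\vdash\RFN(T+\varphi)$. By (\ref{order}) and the claim, $\RFN(T+\varphi)\sqsubseteq\psi$. So $\psi$ is ranked strictly above $\varphi$, and the two rankings agree.
\end{proof}

\section{Coding in the Lattice}\label{coding}

It remains to prove Lemmas \ref{code} and \ref{decode}. Throughout, $U$ is a consistent theory extending $\Ho$. We can search for complements, so the Boolean operations of $B_U$ can be carried out effectively on $\Pi^1_1$ sentences. The difficulty in Lemma \ref{code} is that infinitely many sentences $\delta(\bar n)$ must be coded by finitely many elements of $L_U$.

\subsection{Representing open sets}

Call an open subset of $X_U$ \emph{r.e.} if it is the union of the sets $[\varphi]$ for $\varphi$ in some r.e.\ set of complemented $\Pi^1_1$ sentences. The next lemma adapts a familiar fixed point from the study of partial conservativity; see \cite{lindstrom, shavrukov-ei}.

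\begin{lemma}\label{represent}
Every r.e.\ open subset of $X_U$ has the form $O(\theta)$.
\end{lemma}

\begin{proof}
Write the set as $\bigcup_k[\varphi_k]$, where the list $\varphi_0,\varphi_1,\dots$ is primitive recursive. (Pad it with $\bot$ if necessary.) Let $\chi(x)$ be the $\Pi^1_1$ formula which says that no set codes counterexamples to all the $\varphi_k$ with $k\leq x$. For each $k$ and $p$, $\ACA$ proves
$$\varphi_k\to\forall x\geq\bar k\ \chi(x)\qquad\text{and}\qquad\chi(\bar p)\to\varphi_0\vee\dots\vee\varphi_p.$$
By the diagonal lemma, choose a $\Pi^1_1$ sentence $\theta$ with
$$U\vdash\theta\leftrightarrow\forall p\,\forall\nu\in\Pi^1_1\,\big(\Prf_U(p,\nu\vee\theta)\to\True(\nu)\vee\chi(p)\big).$$

First, $\varphi_k\leq\theta$. Reason in $U+\varphi_k+\neg\theta$. For $p\geq k$ we have $\chi(p)$. Each of the finitely many $p<k$ is standard. If it is a proof of some $\nu\vee\theta$, then $\nu\vee\theta$ holds, and hence so does $\nu$. So the right side of the fixed point holds, which is a contradiction.

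Second, let $\delta\leq\theta$ have the complement $\nu$. Then $\nu\vee\theta$ has a proof $p$ in $U$. So $U+\delta$ proves $\theta$, $\neg\nu$ and $\Prf_U(\bar p,\nu\vee\theta)$, and therefore $\chi(\bar p)$. Thus $\delta\leq\varphi_0\vee\dots\vee\varphi_p$.
\end{proof}

\subsection{An open map onto Cantor space}

For $\beta_0,\beta_1,\dots\in B_U$, the associated map $\pi\colon X_U\to2^\omega$ is given by $\pi(w)(k)=1\Leftrightarrow\beta_k\in w$. It is continuous.

\begin{lemma}\label{openmap}
There is a recursive sequence $(\beta_k)_{k<\omega}$ of complemented sentences such that $\pi$ is an open map, and $\pi(u)=0^\omega$ for every $u$ that contains all true $\Pi^0_1$ sentences.
\end{lemma}

\begin{proof}
Let $b_0,b_1,\dots$ effectively list the complemented $\Pi^1_1$ sentences. For a sentence $a$, let $R(a)$ be the $\Pi^0_1$ Rosser sentence of $U+a$. If $U+a$ is consistent, then $R(a)$ is true and independent of $U+a$.

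Given $\beta_0,\dots,\beta_{k-1}$, let $\mathcal A_k$ be the finite set of all conjunctions that contain each of $b_0,\dots,b_k,\beta_0,\dots,\beta_{k-1}$ either negated or unnegated. Put
$$\beta_k:=\bigvee_{a\in\mathcal A_k}\big(a\wedge\neg R(a)\big).$$
For $a\in\mathcal A_k$ we have $U+a\vdash\beta_k\leftrightarrow\neg R(a)$. So if $a$ is consistent with $U$, then so are $a\wedge\beta_k$ and $a\wedge\neg\beta_k$.

Let $u$ contain all true $\Pi^0_1$ sentences. The member $a$ of $\mathcal A_k$ that lies in $u$ is consistent with $U$. So $R(a)\in u$, and $\beta_k\notin u$.

Every clopen set is a finite union of nonempty sets $[a]$ with $a\in\mathcal A_j$, for some $j$. Fix such an $a$, and let $x\in2^\omega$ agree with the signs that $a$ gives to $\beta_0,\dots,\beta_{j-1}$. Starting from $a_j=a$, we can choose for each $k\geq j$ a consistent $a_{k+1}\in\mathcal A_{k+1}$ that extends $a_k$ and gives $\beta_k$ the sign $x(k)$. By compactness, $x=\pi(w)$ for some $w\in[a]$. So the image of $[a]$ is a basic open set, and $\pi$ is open.
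\end{proof}

Since $\pi$ is continuous and open, $\pi^{-1}(\cl E)=\cl(\pi^{-1}E)$ for every $E\subseteq2^\omega$. Hence $\pi^{-1}$ commutes with all closure terms.

\subsection{A ladder}

We now generate infinitely many distinguishable subsets of $2^\omega$ from five open sets. The construction is a variant of the Rieger--Nishimura ladder \cite{nishimura}.

Fix a recursive function $g\colon\mathbb N\to\mathbb N$ that takes every value infinitely often. A \emph{state} is a pair $(m,i)$ with $m\in\mathbb N$ and $i\in\mathbb Z/3$. Read $x\in2^\omega$ from left to right, ignoring zeros.
\begin{itemize}
\item At the first $1$, say in position $k$, enter the state $(g(k),0)$.
\item At each later $1$, move from $(m+1,i)$ to $(m,i+1)$ if its position is even, and to $(m,i-1)$ if its position is odd. A state $(0,i)$ never changes.
\end{itemize}
Every $x\neq0^\omega$ has a final state. Let $S_{m,i}$ be the set of $x$ with final state $(m,i)$. Let $Q_j$ be the set of $x$ with at least $j$ ones. The five sets $S_{0,0}$, $S_{0,1}$, $S_{0,2}$, $Q_1$, $Q_2$ are r.e.\ unions of basic open sets. Put
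$$E_n:=S_{n,0}\setminus Q_2.$$
This is the set of $x$ that have exactly one $1$, in a position $k$ with $g(k)=n$. Note that $0^\omega\in\cl E_n$ for every $n$.

\begin{lemma}\label{ladder}
There is a recursive sequence of closure terms whose values on these five open sets are $E_0,E_1,\dots$.
\end{lemma}

\begin{proof}
Let $x\neq0^\omega$ have final state $s$. The final states that occur in a sufficiently small basic neighborhood of $x$ are exactly the states reachable from $s$, including $s$ itself. So $x\in\cl S_{m,i}$ if and only if $(m,i)$ is reachable from $s$.

The states reachable from $(m+1,i)$ are itself, $(m,i+1)$, $(m,i-1)$, and all three states on each level below $m$. Therefore $(m+1,i)$ is the only state that reaches both $(m,i+1)$ and $(m,i-1)$ but does not reach $(m,i)$. That is,
$$S_{m+1,i}=\big(Q_1\cap\cl S_{m,i+1}\cap\cl S_{m,i-1}\big)\setminus\cl S_{m,i}.$$
This gives terms for all the $S_{m,i}$ by recursion, and hence for the $E_n$.
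\end{proof}

\subsection{Proofs of the coding lemmas}

\begin{proof}[Proof of Lemma \ref{code}]
Take $(\beta_k)$ and $\pi$ from Lemma \ref{openmap}, so that $\pi(u)=0^\omega$. The preimages of the five open sets are r.e.\ open subsets of $X_U$. So is
$$D:=\bigcup_k\big[\neg\beta_0\wedge\dots\wedge\neg\beta_{k-1}\wedge\beta_k\wedge\delta(\overline{g(k)})\big].$$
By Lemma \ref{represent}, these six sets are $O(\theta_1),\dots,O(\theta_6)$ for suitable $\theta_1,\dots,\theta_6$. By Lemma \ref{ladder}, the sets
$$C_n:=\cl\big(D\cap\pi^{-1}E_n\big)$$
are the values of a recursive sequence of closure terms on them. So it suffices to show that $u\in C_n$ if and only if $\delta(\bar n)\in u$.

By the description of $E_n$, we have $D\cap\pi^{-1}E_n=[\delta(\bar n)]\cap\pi^{-1}E_n$. As $[\delta(\bar n)]$ is clopen,
$$C_n=[\delta(\bar n)]\cap\cl(\pi^{-1}E_n)=[\delta(\bar n)]\cap\pi^{-1}(\cl E_n).$$
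Since $\pi(u)=0^\omega\in\cl E_n$, we are done.
\end{proof}

\begin{proof}[Proof of Lemma \ref{decode}]
For an open set $O$, let $I(O)$ be the set of complemented sentences $\delta$ with $[\delta]\subseteq O$. Call $O$ \emph{arithmetic} if $I(O)$ is. By compactness, $I(O(\theta))$ consists of the complemented $\delta\leq\theta$, so it is r.e. Also:
\begin{itemize}
\item $I(O\cap O')=I(O)\cap I(O')$;
\item $\delta\in I(O\cup O')$ iff $\delta\leq\varepsilon\vee\varepsilon'$ for some $\varepsilon\in I(O)$ and $\varepsilon'\in I(O')$;
\item $[\delta]$ is disjoint from $\cl(O\setminus O')$ iff $\delta\wedge\varepsilon\in I(O')$ for all $\varepsilon\in I(O)$.
\end{itemize}
A Boolean combination of arithmetic open sets is therefore a finite union of sets $O\setminus O'$ with $O$ and $O'$ arithmetic. Closure commutes with finite unions, so the closure of such a combination is the complement of an arithmetic open set.

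By induction on terms, each $t_n(O(\theta_1),\dots,O(\theta_k))$ is a Boolean combination of arithmetic open sets. The combination, and arithmetic definitions of the sets $I(O)$ involved, can be computed from $n$. Finally, $u\in O$ if and only if $u\cap I(O)\neq\emptyset$, and this condition is r.e.\ in $u\oplus\emptyset^{(\omega)}$, uniformly in the definition of $I(O)$.
\end{proof}

\section{Open problems}\label{open}

We end with some ways in which Theorem \ref{main} might be strengthened. The first is to use less structure. We have not shown that the marked element is necessary.

\begin{question}
Are there sound r.e.\ extensions $T$ and $U$ of $\ATR$ such that the unmarked orders $L_T$ and $L_U$ are not isomorphic?
\end{question}

The second is to weaken the notion of isomorphism. Our definition of $|T|$ quantifies over ideals and over infinite sequences of terms. On the other hand, Nies \cite{nies} has interpreted true arithmetic in lattices of r.e.\ ideals like the one that Lemma \ref{represent} makes available.

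\begin{question}
For sound $T$, does the first-order theory of $(L_T,\RFN(T))$ determine $|T|$?
\end{question}

The third is to weaken the base theory. The sentence $\hyp$ does not change any proof-theoretic ordinal, but we used it to obtain reduction and to carry the $\omega$-rule along transfinite recursions.

\begin{question}
Do Theorems \ref{main}, \ref{sharp} and \ref{unique} hold with $\ACA$ in place of $\Ho$?
\end{question}

\end{document}
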